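# A short proof of the generic dimension theorem for quadratic splines on planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazir, Schilling and Tymoczko determined the dimension of the space of degree-two splines on a plane graph whose edges are labeled by squares of generic linear forms, provided that any two bounded faces share at most one edge. Their main theorem says that the extended cycle basis matrix has full rank whenever each bounded face can be given three of its edges, with no edge used twice. We prove this, together with the exact generic rank when no such choice exists, by one parameter count of about half a page. Beyond linear algebra, the proof uses only Euler's edge bound for planar graphs and the basic property of transcendence degree.

## 1. Introduction

### The theorem

Let $G$ be a finite plane graph with directed edges. Loops and parallel edges are allowed. Write $E$ for the edge set, $\mathcal F$ for the set of bounded faces, $f=|\mathcal F|$, and $\infty$ for the unbounded face. Let $R(e)$ and $L(e)$ be the faces to the right and left of an edge $e$, and put

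$$
\varepsilon_{F,e}=\begin{cases}
1&\text{if } R(e)=F\neq L(e),\\
-1&\text{if } L(e)=F\neq R(e),\\
0&\text{otherwise.}
\end{cases}
$$

We say that $e$ *lies on* $F$ if $\varepsilon_{F,e}\ne0$. When $F$ is bounded by a cycle, these are the edges of that cycle, and the clockwise ones have sign $+1$. For $S\subseteq\mathcal F$, let $e_S$ be the number of edges that lie on at least one face of $S$. As in [NST], we assume throughout:

**(H)** *Any two distinct bounded faces share at most one edge.*

Label each edge $e$ by $\ell_e=(x+a_ey)^2$. A *spline* [GTV] assigns a polynomial in $\mathbb C[x,y]$ to each vertex so that the difference across each edge $e$ is a multiple of $\ell_e$. The *extended cycle basis matrix* $M^{\mathrm{ext}}$ is the $3f\times|E|$ matrix with entries

$$
M^{\mathrm{ext}}_{(F,j),\,e}=\varepsilon_{F,e}\,a_e^{\,j}\qquad(F\in\mathcal F,\ \ j=0,1,2,\ \ e\in E).
$$

For connected $G$, its kernel is the space of splines of degree at most two that vanish at a fixed vertex (see Section 3). So the problem is to find its rank.

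The *generic rank* $\rho$ is the largest size of a minor of $M^{\mathrm{ext}}$ that is a nonzero polynomial in the $a_e$. The rank equals $\rho$ for all labels outside a proper algebraic subset of $\mathbb C^E$. Since the minors have integer coefficients, it equals $\rho$ whenever the $a_e$ are algebraically independent over $\mathbb Q$. In the language of [NST], $G$ *has a generic edge labeling* if $\rho=\min(|E|,3f)$.

An *assignment* gives each bounded face at most three of the edges lying on it, with no edge given to two faces. Let $\nu$ be the largest number of edges used by an assignment. An assignment that gives every bounded face exactly three edges is called an *edge-injective function*.

**Theorem 1.** *For every finite plane graph satisfying* (H),

$$
\rho\;=\;\nu\;=\;\min_{S\subseteq\mathcal F}\bigl(e_S+3f-3|S|\bigr).
$$

*In particular, if $G$ has an edge-injective function, then $\rho=3f$ and $G$ has a generic edge labeling.*

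### Previous work

The last sentence of Theorem 1 is the main theorem of Nazir, Schilling and Tymoczko [NST, Theorem 7.5], who state it for graphs without leaves or holes. Their proof has four stages:

1. It expands a determinant into products of Vandermonde determinants, indexed by edge-injective functions.
2. It shows that any two such functions differ by reversing directed cycles of the dual graph.
3. It three-colors the dual edges with no monochromatic directed cycle, by an induction involving separating triangles and edge contraction.
4. It uses the coloring to find a monomial that does not cancel.

An augmenting-path argument and an analysis of minimal contractible graphs then give their rank formulas [NST, Theorems 7.6 and 7.7]. Their Section 8 gives two algorithms for the dimension, one of which computes $\nu$.

I know of no later proof, but a shorter one can be assembled from the literature. One checks that the dual graph satisfies the hypothesis of the Tutte–Nash-Williams tree-packing theorem [Tu, NW], takes three edge-disjoint spanning trees, and obtains a surviving monomial by Laplace expansion. This method is standard in rigidity theory [WW, Wh1], and it was applied to Vandermonde-type matrices in [GLSTW]. It moves the difficulty into the tree-packing theorem, for which see the short proof in [Ka].

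### What is new

The contribution of this note is the proof. It needs no induction, coloring, augmenting paths or analysis of cancellation. It does not use tree packing, matroid union or Hall's theorem. It treats the full-rank and rank-deficient cases at once, with no assumption on leaves, holes or the number of edges.

In the full-rank case the idea is as follows. A linear relation among the rows of $M^{\mathrm{ext}}$ is a family of quadratic polynomials, one for each face. If $k\geq1$ distinct nonzero polynomials occur, then up to scaling the relation depends on $3k-1$ parameters. Euler's bound forces at least $3k$ edges to have different polynomials on their two sides, and for each such edge $a_e$ is a root of the difference. So $3k$ independent numbers would depend algebraically on only $3k-1$ parameters.

The ingredients have precedents. Reading a kernel vector as a family of polynomials that agree at prescribed points is standard in the list decoding of Reed–Solomon codes [ST, GLSTW]. Sorting a configuration by its coincidences and then counting parameters is the "cellule" method of Martin [Ma] and of Develin, Martin and Reiner [DMR]. Edmonds [Ed] used generic rank to prove a matching min–max formula.

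## 2. Proof of Theorem 1

We use two textbook facts.

**(E)** A simple planar graph with $n\ge1$ vertices has at most $3n-3$ edges. For $n\ge3$, Euler's formula gives $3n-6$ [Di, §4.2], and the cases $n=1,2$ are clear.

**(T)** If $m$ complex numbers are algebraically independent over $\mathbb Q$, and each is algebraic over a field $\mathbb Q(c_1,\dots,c_n)$, then $m\le n$ [La, Ch. VIII, §1].

**Step 1: the easy inequalities.** A nonzero term of a nonzero $\rho\times\rho$ minor matches $\rho$ distinct rows $(F,j)$ with $\rho$ distinct edges, each lying on the corresponding face $F$. This is an assignment, so $\rho\le\nu$. For any $S\subseteq\mathcal F$, an assignment gives at most $e_S$ edges to the faces in $S$, and at most $3(f-|S|)$ edges to the other faces. Hence

$$
\rho\le\nu\le e_S+3f-3|S|\qquad\text{for every }S\subseteq\mathcal F.
$$

Put $\delta=3f-\rho$. It remains to find one set $S$ with $\delta\le3|S|-e_S$.

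**Step 2: a relation among the rows.** Choose $a_e\in\mathbb C$ algebraically independent over $\mathbb Q$. Given a vector $c=(c_{F,j})\in\mathbb C^{3f}$, put

$$
q_F(t)=c_{F,0}+c_{F,1}t+c_{F,2}t^2\quad(F\in\mathcal F),\qquad q_\infty=0.
$$

The linear system $c^{\mathsf T}M^{\mathrm{ext}}=0$ says exactly that

$$
q_{R(e)}(a_e)=q_{L(e)}(a_e)\qquad\text{for every }e\in E. \tag{1}
$$

This system has $3f$ unknowns and rank $\rho$, so it has $\delta$ free variables. Fix a solution in which the values of the free variables, together with all the $a_e$, are algebraically independent over $\mathbb Q$.

Let $S=\{F\in\mathcal F:q_F\ne0\}$. Partition $S$ into classes $X_1,\dots,X_k$, where two faces are in the same class when they carry the same polynomial. Let $J$ be the set of edges $e$ for which $q_{R(e)}$ and $q_{L(e)}$ are different polynomials. We bound $|J|$ from both sides.

**Step 3: the upper bound.** Only $k$ distinct nonzero polynomials occur, so the field $K$ generated over $\mathbb Q$ by all the $c_{F,j}$ is generated by $3k$ numbers. The $\delta$ free values lie in $K$. For $e\in J$, equation (1) makes $a_e$ a root of the nonzero polynomial $q_{R(e)}-q_{L(e)}\in K[t]$. Thus $\delta+|J|$ algebraically independent numbers are algebraic over $K$. By (T),

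$$
\delta+|J|\le3k. \tag{2}
$$

**Step 4: the lower bound.** Suppose an edge lies on a face of $S$ and is not in $J$. It has the same nonzero polynomial on both sides, so it is shared by two distinct faces of one class $X_i$. In the dual graph, the edges shared by two faces of $X_i$ form a planar graph with vertex set $X_i$, and this graph is simple by (H). By (E) it has at most $3|X_i|-3$ edges. Summing over the $k$ classes gives

$$
|J|\ge e_S-3|S|+3k. \tag{3}
$$

Together, (2) and (3) give $\delta\le3|S|-e_S$. ∎

## 3. The rank formulas, the dimension, and contraction

The main theorem is now proved. This section recovers the other rank and dimension statements of [NST, Sections 7 and 8].

### Rank formulas

A nonempty set $S\subseteq\mathcal F$ is *contractible* if $e_S\le3|S|$. It is *minimal contractible* if, in addition, no proper subset of it is contractible.

**Corollary 2** ([NST, Theorems 7.6 and 7.7]). *If no proper subset of $\mathcal F$ is contractible, then $\rho=\min(e_{\mathcal F},3f)$.*

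*Proof.* In the minimum of Theorem 1, the set $S=\emptyset$ gives $3f$, the set $S=\mathcal F$ gives $e_{\mathcal F}$, and every other set gives more than $3f$. ∎

In [NST] these results are phrased with $|E|$ in place of $e_{\mathcal F}$, for leafless graphs whose bounded faces are bounded by cycles. The two versions agree. Indeed, if $e_{\mathcal F}<|E|$, then some edge has the same face on both sides and is therefore a bridge. As there are no leaves, there is a cycle on each side of the bridge, so $\mathcal F$ splits into two nonempty sets with no edge in common. Neither set is contractible, so $|E|>e_{\mathcal F}>3f$, and both minima equal $3f$.

### The dimension of the spline space

We allow inhomogeneous labels $\ell_e=(x+a_ey+b_e)^2$, provided that the labels on each bounded face have a common zero. Such labels are called *face-translatable* in [NST]. The condition holds when all $b_e=0$.

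**Corollary 3.** *Let $G$ be connected, with face-translatable labels. The space of splines of degree at most two that vanish at a fixed vertex is isomorphic to $\ker M^{\mathrm{ext}}$. For $(a_e)$ outside a proper algebraic subset of $\mathbb C^E$, its dimension is*

$$
|E|-\nu\;=\;|E|-3f+\max_{S\subseteq\mathcal F}\bigl(3|S|-e_S\bigr).
$$

*Proof.* The isomorphism is the classical smoothing cofactor method ([Wa]; see also [NST, Theorem 2.11 and Section 3]), which we recall. Such a spline $p$ is determined by the constants $z_e$ for which

$$
p(\text{head of }e)-p(\text{tail of }e)=z_e\ell_e.
$$

A vector $z\in\mathbb C^E$ arises in this way exactly when the signed sum of the $z_e\ell_e$ around every cycle vanishes. The boundaries of the bounded faces span the cycle space, so this means that

$$
\sum_e\varepsilon_{F,e}\,z_e\ell_e=0\qquad\text{for each }F\in\mathcal F.
$$

For a given $F$, translate the common zero of its labels to the origin. Those labels become $(x+a_ey)^2$. The coefficients of $x^2$, $2xy$ and $y^2$ in the sum are then the three entries of $M^{\mathrm{ext}}z$ indexed by $F$. This proves the isomorphism, and Theorem 1 gives the dimension. ∎

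### Contraction

The proof of Theorem 1 also applies to the submatrix given by any set of faces $\mathcal F'\subseteq\mathcal F$ and any set of edges $E'\subseteq E$. One sets $q_F=0$ for $F\notin\mathcal F'$ and counts only the edges in $E'$. Hence Corollary 2 holds for these submatrices too.

Let $S$ be minimal contractible, and take generic labels. The rows of $S$ are supported on the $e_S$ edges that lie on faces of $S$. By Corollary 2, these rows have rank $e_S$. So every vector in $\ker M^{\mathrm{ext}}$ vanishes on those edges, and contracting them does not change the spline space. In the matrix, this operation deletes those columns and the rows of $S$.

The step can be repeated on the remaining submatrix until no contractible set is left. If $e'$ edges and $f'$ faces remain, then the rank is $3f'$ and the dimension is $e'-3f'$. This is the contraction algorithm of [NST, Section 8].

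## 4. Remarks

**Higher degree.** Consider labels $(x+a_ey)^d$ and splines of degree at most $d$, where $d\ge2$. The matrix now has rows $(F,j)$ for $0\le j\le d$. Theorem 1 and its proof hold with $3$ replaced by $d+1$, because the bound in (E) satisfies $3n-3\le(d+1)(n-1)$.

**Tree packing follows from the same count.** Let $H$ be a multigraph in which, for every $k$, every partition of the vertices into $k+1$ parts has at least $mk$ edges between different parts. Run Steps 2 and 3 with the vertices of $H$ in place of faces, one of them playing the role of $\infty$, and with polynomials of degree less than $m$. This gives $\delta+|J|\le mk$. The hypothesis gives $|J|\ge mk$, so $\delta=0$.

Each of the $m$ row blocks with $j$ fixed is the reduced incidence matrix of $H$ with rescaled columns. Laplace expansion of a nonzero maximal minor along these blocks therefore yields $m$ edge-disjoint spanning trees. So the short count in Step 3 does the work that the tree-packing theorem does in the alternative proof described in Section 1.

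**Scope.** As in [NST], genericity refers to the labels $a_e$. The edge slopes of a straight-line triangulation can be algebraically dependent even when its vertices are generic. The theorem of Billera and Whiteley for generic vertex positions [Bi, Wh2] is therefore a different statement, and we do not reprove it.
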